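\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\V{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title{Deformations of spherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toric Fano varieties with mild singularities are rigid. We examine what
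remains of this property when the torus is replaced by a reductive group.
We construct smooth spherical Fano varieties that have arbitrarily small
deformations with trivial automorphism group, and these deformations can depend
on arbitrarily many moduli. In the opposite direction, we prove that a toroidal
spherical Fano variety is rigid as soon as it is smooth in codimension two and
$\Q$-factorial in codimension three. This contains the rigidity theorems of
de Fernex--Hacon and Totaro for toric varieties, and extends that of Bien--Brion
to singular varieties.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of a Fano variety are insensitive to deformation.
Wi\'sniewski \cite{Wis91,Wis09} proved this for the nef cone in smooth families.
De Fernex and Hacon \cite{dFH11} proved it for the dimensions of all spaces of
sections and for the movable cone, in families with $\Q$-factorial terminal
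singularities. For a toric variety such information is enough to determine the
nearby fibers, and they deduced that $\Q$-factorial terminal toric Fano varieties
are rigid. Totaro \cite{Tot12} then showed that it suffices to assume smoothness
in codimension two and $\Q$-factoriality in codimension three.

The smooth case of this rigidity theorem goes back to Bien and Brion \cite{BB96},
whose result is not specific to tori: it applies to smooth spherical Fano varieties
that are toroidal. It is therefore natural to ask how a general spherical Fano
variety deforms.

One cannot expect rigidity. Pasquier and Perrin \cite{PP10} found a smooth
horospherical $G_2$-variety that deforms to an orthogonal Grassmannian. Similarly,
the projectivized tangent bundle of $\P^{2k+1}$ has a smooth Fano degeneration
built from the null-correlation bundle (see \cite{WW18}). In both examples,
however, the general fiber is homogeneous. They leave room for the possibility
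that deformations of a smooth spherical Fano variety are again spherical, or
at least keep some of its symmetry. Our first result shows that all symmetry
can be lost.

\begin{thm}\label{thm:intro:flexible}
For every $N \ge 40$ there is a smooth projective family $X \to \A^1$ of Fano
manifolds of dimension $N$ and Picard number $5$ such that:
\begin{enumerate}
\item[(a)] the central fiber $X_0$ is spherical;
\item[(b)] the fibers $X_t$ with $t \ne 0$ are all isomorphic, and
$\Aut(X_t) = \{1\}$.
\end{enumerate}
Moreover, $X_0$ can be chosen so that the manifolds occurring as general fibers
of such families depend on at least $2\binom{N-12}{3} - 2(N-14)^2$ moduli.
\end{thm}

The construction starts from a vector bundle on $\P^n$ that degenerates to a bundle
with a trivial summand. This is modeled on the example with the null-correlation
bundle. We then let the parameter of the degeneration be a form of degree $d$ on a
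second variety, so that the deformed space remembers a hypersurface of that variety.
The main point is that two copies of this construction can be coupled, each
breaking the symmetry of the other, while the total space remains Fano.
We have not tried to minimize the dimension.

Our second result says that rigidity does persist in the toroidal case, under
the same conditions on singularities as for toric varieties.

\begin{thm}\label{thm:intro:rigid}
Let $X$ be a toroidal spherical Fano variety that is smooth in codimension two and
$\Q$-factorial in codimension three. Then $X$ is rigid. In particular, every
toroidal spherical Fano variety with $\Q$-factorial terminal singularities is rigid.
\end{thm}

The proof follows the strategy of \cite{BB96}, which is to compare the tangent sheaf
with the logarithmic tangent sheaf, and it relies on a vanishing theorem of Knop
\cite{Kno94}. The singularities are handled by depth arguments, as in \cite{Tot12}.
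Along the way we compute the first order deformations without assuming that $X$ is
Fano (cf.\ Proposition~\ref{prop:T1}).

The scope of these results is limited to the last theme of \cite{dFH11}.
We do not settle the broader invariance problems suggested by that paper, such as
whether the Kodaira dimension is a symplectic deformation invariant
(see \cite{Wu26}), or whether the property of being of Fano type passes from a dense
set of fibers to the generic one (see \cite{CLZ25,LN26}).

\section{Notation and conventions}

We work over $\C$. A \emph{Fano variety} is a normal projective variety $X$ such that
$-K_X$ is $\Q$-Cartier and ample. We say that $X$ is \emph{smooth in codimension two}
(resp.\ \emph{$\Q$-factorial in codimension three}) if it is smooth (resp.\
$\Q$-factorial) outside a closed subset of codimension at least three (resp.\ four).
The first order deformations of a normal variety $X$ are parametrized by
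$\Ext^1(\Omega_X,\O_X)$. We call a normal projective variety \emph{rigid} if this
space is zero. In that case its Kuranishi space is a reduced point, and all small
flat deformations are trivial.

Let $G$ be a connected reductive group. A normal $G$-variety is \emph{spherical} if
a Borel subgroup of $G$ has a dense orbit. A \emph{color} is a prime divisor that is
stable under this Borel subgroup but not under $G$. The variety is \emph{toroidal} if
no color contains a $G$-orbit. When $G$ is a torus there are no colors, so
toric varieties are toroidal.

For a vector bundle $\E$ we denote by $\P(\E)$ the bundle of its rank one quotients.
A \emph{contraction} is a projective morphism of normal varieties that is surjective
with connected fibers. We use the same letter for a divisor class and its pullbacks.

\section{A family of Fano manifolds}\label{sect:family}

\begin{setting}\label{setting}
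Fix integers
$$
d \ge 3, \qquad n \ge d+2, \qquad m \ge 4n.
$$
Let $M = \P^m$, with coordinates $z_0,\dots,z_m$ and hyperplane class $h$. Let
$$
P = \P\big(\O_M(1) \oplus \O_M^{\oplus n}\big),
$$
with tautological class $\eta$. The summands give sections
$$
x_0 \in H^0(\O_P(\eta - h)), \qquad x_1,\dots,x_n \in H^0(\O_P(\eta)),
$$
which restrict to homogeneous coordinates on each fiber of $P \to M$.
The system $|\eta|$ defines a morphism $\beta \colon P \to \P^{m+n}$, which is the
blow-up of a linear subspace of dimension $n-1$. Thus $H^0(\O_P(d\eta))$ is the space
of forms of degree $d$ on $\P^{m+n}$.

Let $P'$ be a second copy of $P$, with $\eta'$, $x_i'$ and $\beta'$ defined in the
same way, and let $B = P \times_M P'$. For $p \in P'$ we denote by $B_p \cong \P^n$
the fiber of $B \to P'$ over $p$.
\end{setting}

On $B$ we consider the bundles
$$
\N = \O(2h - \eta), \qquad
\V = \O(\eta) \oplus \O(2h)^{\oplus n} \oplus \O(h + d\eta').
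$$
Given $f \in H^0(\O_{P'}(d\eta'))$, possibly zero, the map
$$
\sigma_f = (x_0^2,\, x_1,\dots,x_n,\, x_0f) \colon \N \to \V
$$
vanishes nowhere, because $x_0,\dots,x_n$ have no common zero. Its cokernel $\E_f$
is therefore a vector bundle of rank $n+1$. It is globally generated since $\V$ is,
and
\begin{equation}\label{eq:det}
c_1(\E_f) = 2\eta + d\eta' + (2n-1)h.
\end{equation}
Exchanging the roles of $P$ and $P'$, we obtain a bundle $\E'_g$ for every
$g \in H^0(\O_P(d\eta))$. We define
$$
X_{f,g} = \P(\E_f) \times_B \P(\E'_g),
$$
and we denote by $\xi$ and $\xi'$ the two tautological classes.
This is a smooth projective variety of dimension $m+4n$, and the base point free
classes $h,\eta,\eta',\xi,\xi'$ form a basis of its Picard group.

As $(f,g)$ varies, the $X_{f,g}$ form a smooth projective family over a vector space.
Rescaling the last summand of $\V$, and of its counterpart for $\E'_g$, shows that
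\begin{equation}\label{eq:scaling}
X_{tf,tg} \cong X_{f,g} \quad\text{for all } t \ne 0.
\end{equation}

The way $X_{f,g}$ depends on $f$ is visible on the fibers $B_p$.

\begin{lem}\label{lem:fibers}
Let $p \in P'$.
\begin{enumerate}
\item[(a)] If $f(p) \ne 0$, then $\E_f|_{B_p} \cong \O(1) \oplus T_{\P^n}(-1)$.
\item[(b)] If $f(p) = 0$, then $\E_f|_{B_p}$ has a trivial direct summand.
\item[(c)] We have $\E'_g|_{B_p} \cong \O^{\oplus n} \oplus \O(d)$.
\end{enumerate}
No bundle as in \textup{(b)} or \textup{(c)} can be obtained from the bundle in
\textup{(a)} by pulling back via an automorphism of $\P^n$ and tensoring with a line
bundle.
\end{lem}

\begin{proof}
The restriction of $\E_f$ to $B_p$ is the cokernel of
$$
(x_0^2,\, x_1,\dots,x_n,\, c\,x_0) \colon \O(-1) \to \O(1) \oplus \O^{\oplus(n+1)},
$$
where $c$ is a constant that vanishes exactly when $f(p)=0$. If $c \ne 0$, we can
make the first entry zero by subtracting $x_0/c$ times the last one, and (a) follows
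from the Euler sequence. If $c=0$, the last summand splits off, which gives (b).

The restriction of $\E_g'$ is the cokernel of a map
$\O \to \O^{\oplus(n+1)} \oplus \O(d)$ whose first $n+1$ entries are constants, not
all zero. This gives (c).

The bundle in (a) is homogeneous and is not a sum of line bundles, which
distinguishes it from (c). The bundles in (a) and (b) both have degree $2$, so only the
trivial twist needs to be considered when comparing them. They are not isomorphic,
because $H^0(\O(-1)) = H^0(\Omega_{\P^n}(1)) = 0$ implies that the bundle in (a) has
no nonzero map to $\O$.
\end{proof}

\begin{prop}\label{prop:fano}
For all $f$ and $g$, the nef cone of $X_{f,g}$ is spanned by
$h,\eta,\eta',\xi,\xi'$, and $X_{f,g}$ is a Fano manifold.
\end{prop}

\begin{proof}
The five classes are nef. For the first assertion it suffices to find, for each of
them, a curve on which it is positive and the other four vanish.

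For $\xi$ and $\xi'$ we take lines in the two factors of a fiber
$\P^n \times \P^n$ of $X_{f,g} \to B$.

For $\eta$, take a line $\ell \subset B_p$. The bundles $\E_f|_\ell$ and $\E'_g|_\ell$
are globally generated of rank $n+1$, and their degrees $2$ and $d$ are smaller than
the rank. Hence each has a trivial quotient of rank one. These quotients define a
lifting of $\ell$ to $X_{f,g}$ with the required property. The class $\eta'$ is treated
symmetrically.

For $h$, take a line in $M$ and lift it to a curve $\ell \subset B$ by setting
$x_i = x_i' = 0$ for all $i \ne 1$. Since $x_1$ and $x_1'$ do not vanish on $\ell$, the
classes $\eta$ and $\eta'$ are trivial there. The first entry of $\sigma_f$ vanishes on
$\ell$, so $\E_f|_\ell$ surjects onto $\O(\eta)|_\ell \cong \O_\ell$. Likewise
$\E'_g|_\ell$ surjects onto $\O_\ell$, and we lift $\ell$ as before.

Finally, we have $-K_B = (n+1)(\eta+\eta') + (m-1)h$, and so \eqref{eq:det} gives
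$$
-K_{X_{f,g}} = (n+1)(\xi+\xi') + (n-1-d)(\eta+\eta') + (m+1-4n)h.
$$
All coefficients are positive by Setting~\ref{setting}. Thus $-K_{X_{f,g}}$ lies in the
interior of the nef cone.
\end{proof}

\begin{prop}\label{prop:spherical}
The variety $X_{0,0}$ is spherical.
\end{prop}

\begin{proof}
Let $u,y_1,\dots,y_n,w$ be the fiber coordinates on $\P(\V)$ corresponding to the
summands of $\V$, and write $x = (x_1,\dots,x_n)$ and $y = (y_1,\dots,y_n)$.
We view $x$ as a column vector and $y$ as a row vector. Then $\P(\E_f) \subset \P(\V)$
is the hypersurface
$$
x_0^2u + yx + x_0fw = 0.
$$
Let $Q \subset \A^{2n+2}$ be defined by $x_0^2u + yx = 0$, and let $Q'$ be a second
copy with primed coordinates. Then $X_{0,0}$ is the quotient by $(\C^*)^5$ of the open
subset of
\begin{equation}\label{eq:cone}
\A^{m+1}_z \times (Q \times \A^1_w) \times (Q' \times \A^1_{w'})
\end{equation}
on which none of the five vectors $z$, $(x_0,x)$, $(x_0',x')$, $(u,y,w)$, $(u',y',w')$
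is zero. Here $(\C^*)^5$ acts according to the degrees of the coordinates in the Picard
group.

Let $H = \GL_n \times (\C^*)^3$ act on $Q \times \A^1_w$ by
$$
(A,r,s,e)\cdot(x_0,x,y,u,w) = (sx_0,\; Ax,\; r\,yA^{-1},\; rs^{-2}u,\; ew).
$$
Then $G = \GL_{m+1} \times H \times H$ acts on \eqref{eq:cone}. This action preserves the
open subset above and commutes with $(\C^*)^5$, so it descends to $X_{0,0}$. A Borel
subgroup of $\GL_{m+1}$ has a dense orbit on $\A^{m+1}$. It remains to check that the Borel
subgroup of $H$ in which $A$ is upper triangular has a dense orbit on $Q \times \A^1_w$.

Consider the open set where $x_0$, $w$, $x_n$, $y_1$ and $yx$ are all nonzero. It is stable
under this Borel subgroup, and on it $u$ is determined by the other coordinates. Using $s$ and
$e$ we can assume that $x_0 = w = 1$. Using $A$ we can assume that $x$ is the last basis vector.
Then $y_n = yx \ne 0$, and using $r$ we can assume that $y_n = 1$. The matrices
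$A = \operatorname{diag}(A_1,1)$, with $A_1 \in \GL_{n-1}$ upper triangular, preserve these
normalizations, and they act transitively on the vectors $(y_1,\dots,y_{n-1})$ with
$y_1 \ne 0$. Hence the open set is a single orbit.
\end{proof}

\section{Automorphisms of the nearby fibers}

We keep the notation of the previous section. For nonzero $f$ and $g$, we denote by $Z_f$ and
$Z_g$ the hypersurfaces of degree $d$ that they define in $\P^{m+n}$. We first show that the
bundles have no symmetries of their own.

\begin{lem}\label{lem:simple}
If $f \ne 0$, then $\End(\E_f) = \C$.
\end{lem}

\begin{proof}
Every summand of $\V^\vee \otimes \N$ has degree $-1$ or $-2$ on the fibers $B_p \cong \P^n$.
Since $n \ge 2$, these line bundles have no cohomology, and in particular
$\Ext^1(\V,\N) = 0$. Therefore every endomorphism of $\E_f$ lifts to an endomorphism $\psi$ of
$\V$. The lifting preserves the subbundle $\N$, so
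\begin{equation}\label{eq:eigen}
\psi \circ \sigma_f = c\,\sigma_f \quad\text{for some } c \in \C.
\end{equation}

A line bundle on $B$ whose class has a negative coefficient of $\eta$ or of $\eta'$ has no
sections. Moreover
$$
H^0(B,\O(\eta - 2h)) = H^0\big(M, \O(-1) \oplus \O(-2)^{\oplus n}\big) = 0.
$$
It follows that the only nonzero maps between non-isomorphic summands of $\V$ go from $\O(2h)$
to $\O(h+d\eta')$. Thus $\psi$ consists of a scalar $a$ on the first summand, a constant
$n \times n$ matrix $C$ on $\O(2h)^{\oplus n}$, a scalar $b$ on the last summand, and sections
$q_1,\dots,q_n \in H^0(\O_{P'}(d\eta' - h))$. Equation \eqref{eq:eigen} reads
$$
a\,x_0^2 = c\,x_0^2, \qquad Cx = c\,x, \qquad \sum_{i=1}^n q_ix_i + b\,fx_0 = c\,fx_0.
$$
The sections $x_0,\dots,x_n$ are linearly independent on each fiber $B_p$, while $f$ and the
$q_i$ are pulled back from $P'$. We conclude that $a = c$, that $C = c\cdot\mathrm{id}$, that all
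$q_i$ vanish, and that $(b-c)f = 0$. Since $f \ne 0$, the map $\psi$ is multiplication by $c$.
\end{proof}

The next result recovers the two hypersurfaces from the abstract variety $X_{f,g}$.

\begin{thm}\label{thm:recover}
Suppose that $f,g,\tilde f,\tilde g$ define smooth hypersurfaces.
\begin{enumerate}
\item[(a)] If $X_{f,g} \cong X_{\tilde f,\tilde g}$, then, after possibly exchanging
$\tilde f$ and $\tilde g$, the hypersurface $Z_f$ is projectively equivalent to $Z_{\tilde f}$
and $Z_g$ is projectively equivalent to $Z_{\tilde g}$.
\item[(b)] If $Z_f$ and $Z_g$ are not projectively equivalent and neither has a nontrivial
linear automorphism, then $\Aut(X_{f,g}) = \{1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi \colon X_{f,g} \to X_{\tilde f,\tilde g}$ be an isomorphism. By
Proposition~\ref{prop:fano}, the classes $h,\eta,\eta',\xi,\xi'$ are the primitive generators of
the extremal rays of the nef cone on either side, so $\Phi^*$ permutes them.

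The Iitaka dimension of $h$ is $m$, and that of $\eta$ and $\eta'$ is $m+n$. We claim that the
Iitaka dimension of $\xi$, and hence by symmetry that of $\xi'$, is larger than $m+n$. In the
coordinates of the proof of Proposition~\ref{prop:spherical}, the sections of $\O(\xi)$ include
$y_1z_0^2$ and the products $us$ with $s \in H^0(\O_P(\eta))$. The ratios of the latter generate
the function field of $P$. The ratio $y_1z_0^2/(ux_1)$ is not constant on a general fiber of
$X_{f,g} \to B$, and so it is transcendental over that field. This proves the claim.

Therefore $\Phi^*$ fixes $h$ and preserves the sets $\{\eta,\eta'\}$ and $\{\xi,\xi'\}$.
Exchanging $P$ and $P'$ gives an isomorphism
$X_{\tilde f,\tilde g} \cong X_{\tilde g,\tilde f}$. After composing with it if necessary, we may
assume that
\begin{equation}\label{eq:eta}
\Phi^*\eta = \eta \quad\text{and}\quad \Phi^*\eta' = \eta'.
\end{equation}
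Then $\Phi$ descends to every contraction defined by a sum of the classes $h,\eta,\eta'$. It thus
induces compatible automorphisms of $B$, of $P$ and of $P'$, as well as linear automorphisms
$\phi$ and $\phi'$ of the targets of $\beta$ and $\beta'$.

The classes $h+\eta+\eta'+\xi$ and $h+\eta+\eta'+\xi'$ define the contractions of $X_{f,g}$ onto
$\P(\E_f)$ and $\P(\E'_g)$, respectively. If we had $\Phi^*\xi = \xi'$, then $\Phi$ would induce an
isomorphism $\P(\E'_g) \cong \P(\E_{\tilde f})$ compatible with the projections to $B$ and to $P'$.
Restricting over a general point of $P'$, we would contradict Lemma~\ref{lem:fibers}. Hence
$\Phi^*\xi = \xi$ and $\Phi^*\xi' = \xi'$, and $\Phi$ induces isomorphisms
$$
\P(\E_f) \cong \P(\E_{\tilde f}) \quad\text{and}\quad \P(\E'_g) \cong \P(\E'_{\tilde g})
$$
covering the automorphism of $B$.

We now restrict the first of these isomorphisms over an arbitrary point of $P'$. By
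Lemma~\ref{lem:fibers}, the automorphism of $P'$ maps the zero set of $f$ onto the zero set of
$\tilde f$. It follows that $\phi'(Z_f) = Z_{\tilde f}$. Symmetrically,
$\phi(Z_g) = Z_{\tilde g}$. This proves (a).

For (b), let $\Phi$ be an automorphism of $X_{f,g}$. If $\Phi^*$ exchanged $\eta$ and $\eta'$,
then the argument above would show that $Z_f$ and $Z_g$ are projectively equivalent. So
\eqref{eq:eta} holds for $\Phi$ itself. Then $\phi'$ preserves $Z_f$ and $\phi$ preserves $Z_g$,
and hence both are the identity. Since $\beta$ and $\beta'$ are birational, $\Phi$ induces the
identity on $P$ and on $P'$, and therefore on $B \subset P \times P'$.

The induced automorphism of $\P(\E_f)$ over $B$ comes from an isomorphism
$\E_f \cong \E_f \otimes L$ for some line bundle $L$. Taking determinants shows that $L$ is
torsion, and hence trivial. By Lemma~\ref{lem:simple}, the automorphism of $\P(\E_f)$ is the
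identity. The same holds for $\P(\E'_g)$, and so $\Phi$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro:flexible}]
Take $d = 3$, $n = 5$ and $m = N - 20$ in Setting~\ref{setting}, and let $f$ and $g$ be general.
A general cubic hypersurface of dimension at least two has no nontrivial linear automorphism
\cite{MM64}, and $Z_f$ and $Z_g$ are not projectively equivalent.

Consider the family with fibers $X_t = X_{tf,tg}$ for $t \in \A^1$. Its fibers are Fano
manifolds of dimension $N$ and Picard number $5$ by Proposition~\ref{prop:fano}. The central fiber
is spherical by Proposition~\ref{prop:spherical}. The other fibers are isomorphic to $X_{f,g}$ by
\eqref{eq:scaling}, and they have trivial automorphism group by Theorem~\ref{thm:recover}(b).

The central fiber does not depend on $(f,g)$. Smooth cubics in $\P^{m+n} = \P^{N-15}$ depend on
$\binom{N-12}{3} - (N-14)^2$ moduli, so the last assertion follows from
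Theorem~\ref{thm:recover}(a).
\end{proof}

\begin{rmk}
By the extension theorem of \cite{dFH11}, the number $h^0(X_t,L)$ is independent of $t$ for every
line bundle $L$ on the total space. Thus a Fano manifold without automorphisms can have a total
coordinate ring with the same Hilbert function as that of a smooth spherical Fano variety.
\end{rmk}

\begin{rmk}
By Moser's theorem, the fibers $X_t$ are symplectomorphic when equipped with K\"ahler forms in the
anticanonical class. On $X_0$ we may choose such a form to be invariant under a maximal compact
subgroup of $G$. Hence $X_t$ carries the same Hamiltonian action as $X_0$. For $t \ne 0$, no element
of this compact group that acts nontrivially preserves the complex structure of $X_t$.
\end{rmk}

\section{Rigidity of toroidal Fano varieties}

In this section $X$ is a projective toroidal spherical $G$-variety. We denote by $D_1,\dots,D_r$
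its $G$-stable prime divisors, and we set $D = \sum D_i$.

We use the local structure theorem (see \cite[Theorem~29.1]{Tim11}). It says that $X$ is covered by
the $G$-translates of an open set isomorphic to $\A^k \times Z$, where $Z$ is a toric variety, and
that the $G$-orbits of $X$ correspond bijectively to the torus orbits of $Z$. In particular, the
$D_i$ correspond to the toric prime divisors of $Z$. It follows that $X$ is rational and
Cohen--Macaulay with rational singularities, so that
\begin{equation}\label{eq:O}
H^j(X,\O_X) = 0 \quad\text{for all } j > 0.
\end{equation}
It also follows that the sheaf $T_X(-\log D)$ of vector fields tangent to $D$ is locally free.

\begin{lem}\label{lem:log}
We have $H^j(X,T_X(-\log D)) = 0$ for all $j > 0$.
\end{lem}

\begin{proof}
For smooth complete toroidal spherical varieties this is a theorem of Knop
\cite[Theorem~4.1]{Kno94}. In general, a regular subdivision of the fan of $Z$ gives an equivariant
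resolution $\mu \colon \widetilde X \to X$ with $\widetilde X$ toroidal, which is locally the
product of $\A^k$ with a toric resolution. Let $\widetilde D$ be the sum of the $G$-stable prime
divisors of $\widetilde X$. The logarithmic tangent sheaf of a toric variety is freely generated by
the Lie algebra of the torus, and therefore
$$
\mu^*T_X(-\log D) \cong T_{\widetilde X}(-\log \widetilde D).
$$
Since $X$ has rational singularities, we conclude by the projection formula.
\end{proof}

\begin{lem}\label{lem:CM}
If $K_X$ is $\Q$-Cartier, then each sheaf $\O_X(D_i)$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
The statement is local, so we may replace $X$ by an affine toric variety. Since $K_X$ is
$\Q$-Cartier, there is a rational linear function that takes the value $1$ on the primitive
generator of every ray of the cone. Passing to the sublattice on which this function is integral,
we obtain a finite toric cover $X' \to X$, \'etale in codimension one, with $X'$ Gorenstein.

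Let $D_i'$ be the toric prime divisor over $D_i$. Both $X'$ and $D_i'$ are Cohen--Macaulay, so
$\O_{X'}(-D_i')$ is a maximal Cohen--Macaulay sheaf. As $X'$ is Gorenstein, so is its dual
$\O_{X'}(D_i')$. The sheaf $\O_X(D_i)$ is a direct summand of the push-forward of
$\O_{X'}(D'_i)$, and the lemma follows.
\end{proof}

For smooth toric varieties the formula below is well known (see \cite{Ilt11}), and for smooth
toroidal varieties it follows from \cite{BB96,Kno94}.

\begin{prop}\label{prop:T1}
Suppose that $K_X$ is $\Q$-Cartier, and that $X$ is smooth in codimension two and $\Q$-factorial in
codimension three. Then
$$
\Ext^1(\Omega_X,\O_X) \cong \bigoplus_{i=1}^r H^1(X,\O_X(D_i)).
$$
\end{prop}

\begin{proof}
We will use the following fact several times. If $\F$ is a maximal Cohen--Macaulay sheaf and $W$ is
a closed subset of codimension at least $c$, then the local cohomology sheaves
$\mathcal H^j_W(\F)$ vanish for $j < c$. Consequently, removing $W$ does not change the cohomology
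of $\F$ in degrees at most $c-2$.

Let $U \subseteq X$ be the union of the orbits that correspond to simplicial cones. It is an open
set containing the smooth locus $X_{\rm reg}$. By assumption, $X \setminus U$ has codimension at
least four and $X \setminus X_{\rm reg}$ has codimension at least three.

The groups $\Ext^j(\Omega_X,\O_X)$ with supports in $X \setminus X_{\rm reg}$ vanish for
$j \le 2$, since $\O_X$ has depth at least three along this set. Hence
$$
\Ext^1(\Omega_X,\O_X) \cong H^1(X_{\rm reg},T_X).
$$

Locally, $U$ is the quotient of a smooth variety by a finite abelian group that acts freely in
codimension one. The inverse image of $D$ is a simple normal crossings divisor whose components are
preserved by the group. In particular $T_U$ is locally a direct summand of the push-forward of a
locally free sheaf on the cover, and so it is Cohen--Macaulay. Therefore
$H^1(X_{\rm reg},T_X) \cong H^1(U,T_U)$.

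Taking invariants in the usual sequence for the logarithmic tangent sheaf on the local covers, we
obtain an exact sequence
\begin{equation}\label{eq:log}
0 \to T_U(-\log D) \to T_U \to \bigoplus_{i=1}^r \O_U(D_i)/\O_U \to 0.
\end{equation}
The last map is globally defined. Indeed, if $s_i$ is a local equation of a multiple $k_iD_i$, then
its $i$-th component sends a vector field $\theta$ to the class of $\theta(s_i)/(k_is_i)$, and this
class does not depend on the choices.

Since $X \setminus U$ has codimension at least four, Lemma~\ref{lem:log} and \eqref{eq:O} give
$$
H^j(U,T_U(-\log D)) = H^j(U,\O_U) = 0 \quad\text{for } j = 1,2.
$$
It then follows from \eqref{eq:log} that
$$
H^1(U,T_U) \cong \bigoplus_i H^1(U,\O_U(D_i)/\O_U) \cong \bigoplus_i H^1(U,\O_U(D_i)).
$$
By Lemma~\ref{lem:CM} we have $H^1(U,\O_U(D_i)) \cong H^1(X,\O_X(D_i))$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro:rigid}]
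By Proposition~\ref{prop:T1}, it suffices to show that $H^1(X,\O_X(D_i)) = 0$ for every $i$. Since
$(X,D)$ is locally toric, the algebra $\bigoplus_{k \ge 0}\O_X(kD_i)$ is locally finitely
generated. Let
$$
\pi \colon Y = \Proj_X \bigoplus_{k \ge 0}\O_X(kD_i) \to X.
$$
The morphism $\pi$ is small, so $K_Y = \pi^*K_X$. The strict transform $E$ of $D_i$ is $\Q$-Cartier
and $\pi$-ample, and $\pi_*\O_Y(E) = \O_X(D_i)$.

Let $\epsilon > 0$ be a small rational number. The pair $(Y,(1-\epsilon)E)$ is locally toric with
coefficients less than one, so it is Kawamata log terminal. Moreover,
$$
E - \big(K_Y + (1-\epsilon)E\big) = \pi^*(-K_X) + \epsilon E
$$
is ample. The Kawamata--Viehweg vanishing theorem gives $H^1(Y,\O_Y(E)) = 0$. By the Leray spectral
sequence, $H^1(X,\O_X(D_i))$ injects into this group, and hence it vanishes.

The last assertion of the theorem follows because terminal varieties are smooth in codimension two.
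\end{proof}

\begin{rmk}
None of the hypotheses of Theorem~\ref{thm:intro:rigid} can be omitted. The quadric cone in $\P^3$
is a $\Q$-factorial toric Fano surface that is smoothable. The cone in $\P^4$ over a smooth quadric
surface is a toric Fano threefold that is smooth in codimension two and smoothable. The Hirzebruch
surface $\mathbb F_2$ is a smooth toric surface with nef and big anticanonical divisor, and it is
not rigid. Finally, Theorem~\ref{thm:intro:flexible} shows that without the toroidal hypothesis a
deformation need not retain any automorphism, even in the smooth case.
\end{rmk}

\end{document}
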